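\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}{Definition}
\newtheorem*{thmPP}{Theorem (Plemelj--Privalov)}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sr}{\mathfrak{w}}
\newcommand{\map}{\varphi}
\newcommand{\op}{\mathcal{P}}

\begin{document}

\title[Interpolation with Jacobi-Type Weights via Reflection]{Convergent Interpolation over Analytic Arcs with Jacobi-Type Weights via Schwarz Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baratchart and Yattselev found the strong asymptotics of the error in multipoint Pad\'e approximation to Cauchy integrals of Jacobi-type complex densities over an analytic arc. We give a short scalar proof of their theorem, rate of convergence included. Schwarz reflection provides an $L^2$ bound on the denominators, and Cauchy's formula, applied to two test functions, turns this bound into asymptotics. The proof works for all Jacobi exponents as soon as the remaining factor of the density is H\"older continuous and has no zeros.
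\end{abstract}

\maketitle

\section{Introduction}

A diagonal multipoint Pad\'e approximant is a rational function of degree at most $n$ that matches a given holomorphic function at $2n+1$ prescribed points. When that function is the Cauchy transform of a measure, the denominator is orthogonal with respect to this measure divided by the polynomial vanishing at the interpolation points. For a positive measure on a segment and conjugate-symmetric points the orthogonality is Hermitian. Convergence is then a theorem of Gonchar and L\'opez \cite{GL78}, and strong asymptotics are known in the whole Szeg\H{o} class; see \cite{DY26} for a recent account.

Complex measures are harder to handle. On a segment, Magnus \cite{Mag87} used Toeplitz matrices to prove convergence of classical Pad\'e approximants when the density is a positive weight times a continuous function without zeros, and Nuttall \cite{Nut90} derived strong asymptotics from a scalar singular integral equation. Off the real line, Stahl \cite{St86} and Gonchar and Rakhmanov \cite{GR87} proved convergence in capacity when the contour is symmetric, in a potential-theoretic sense, with respect to the interpolation points.

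Baratchart and Yattselev \cite{BY09} constructed such points for every analytic arc. They obtained locally uniform convergence for Dini-continuous densities with respect to the arcsine-type measure of the arc, with at most weak vanishing. In \cite{BY10} they reached arbitrary Jacobi weights. That proof uses matrix Riemann--Hilbert analysis on varying contours, with the Bessel parametrices of \cite{KMVV04} and the $\bar\partial$-method of \cite{McLM08}, supported by trace theorems and weighted estimates for singular integrals. It asks for more smoothness as the Jacobi exponents grow. The same technique was later applied to systems of arcs \cite{Y18} and to Chebyshev-type weights on a segment \cite{Y22}. We know of no other proof that covers general exponents on an analytic arc.

Below we prove the main theorem of \cite{BY10}, under weaker hypotheses, from basic complex analysis and the classical boundary properties of Cauchy integrals. The proof consists of inserting three test functions into one elementary identity, \eqref{eq:basic}. The first is the Schwarz reflection of the weighted denominator. It bounds the $L^2$ norm of the denominator on the arc by quantities measured away from the arc. The other two are built from an approximate reciprocal of the Szeg\H{o} function. Thanks to the $L^2$ bound, this approximation need only be good in the mean on the arc, which is why the endpoints require no local analysis.

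Several ingredients have a history. The scalar pair $F,H$ in \eqref{eq:FH} is the one underlying \cite{Nut90,BY09}. Testing orthogonality against a reflected copy of the polynomial is, at the level of $n$-th roots, the idea of \cite{St86,GR87}; for the correction of the argument of a complex measure by a fixed polynomial, compare \cite{BKT05}. Trial functions made from the reciprocal of the Szeg\H{o} function go back to Szeg\H{o} \cite{Szego} and Widom \cite{Wid69}. The functions $r_n$ come from \cite{BY09}, and their comparison with Blaschke products in Lemma~\ref{lem:rn} is also made in \cite{BY10}. Our contribution is the estimate of Lemma~\ref{lem:L2} and its use in Section~\ref{sec:proof}. No result of \cite{BY09,BY10} enters the proof.

The results are stated in Section~\ref{sec:st}. Sections~\ref{sec:rn} and~\ref{sec:szego} concern the interpolation scheme and the Szeg\H{o} function, respectively. Section~\ref{sec:L2} contains the $L^2$ estimate, and Section~\ref{sec:proof} completes the proof.

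\section{Statements of Results}
\label{sec:st}

Throughout, $\Delta=\Xi([-1,1])$, where $\Xi$ is holomorphic and injective near $[-1,1]$ and $\Xi(\pm1)=\pm1$. Put $D:=\overline\C\setminus\Delta$ and $\Delta^\circ:=\Delta\setminus\{\pm1\}$. The arc runs from $-1$ to $1$, and $g^+$, $g^-$ are the traces of a function $g$ from its left and right. Let $\sr(z):=\sqrt{z^2-1}$ be the branch off $\Delta$ that behaves like $z$ at infinity, and set
\[
\map:=z+\sr, \qquad J(\zeta):=(\zeta+1/\zeta)/2 .
\]
Then $1/\map=z-\sr$, $J(\map(z))=z$, $\sr^+=-\sr^-$, and $\map^+\map^-=1$.

\subsection{Interpolation Schemes}

Let $v_n$ be a polynomial of degree at most $2n$ with no zeros on $\Delta$. List its zeros as $e_{n,1},\ldots,e_{n,2n}$, where $\infty$ is repeated $2n-\deg v_n$ times, and let $y_{n,j}:=1/\map(e_{n,j})$. Define
\begin{equation}
\label{eq:rn}
r_n:=\prod_{j=1}^{2n}\frac{1-y_{n,j}\map}{\map-y_{n,j}}, \qquad
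E_n:=\map^{-n}\prod_{j=1}^{2n}(\map-y_{n,j}).
\end{equation}
The $r_n$ are the pseudo-rational functions of \cite{BY09,BY10}. The factors $\map-y_{n,j}$ do not vanish, since $\map(z)=1/\map(e)$ would force $z=e=\pm1$. Thus $r_n$ is holomorphic in $D$ with zeros $e_{n,j}$, while $E_n$ has no zeros and has a pole of order $n$ at infinity. Constant factors in $v_n$ do not affect the approximants, so we normalize $v_n(z)=\prod_j(1-2y_{n,j}z+y_{n,j}^2)$. As $1-2yz+y^2=(\map-y)(1/\map-y)$, we get
\begin{equation}
\label{eq:vn}
v_n=r_nE_n^2 \quad\text{in } D, \qquad v_n=E_n^+E_n^- \quad\text{and}\quad r_n^+r_n^-=1 \quad\text{on }\Delta.
\end{equation}

\begin{df}
\label{df:adm}
The sequence $\{v_n\}$ is admissible if the traces $r_n^\pm$ are bounded on $\Delta$ uniformly in $n$, and some neighborhood of $\Delta$ is free of zeros of $v_n$ for all large $n$.
\end{df}

The class $\mathrm S(\Delta)$ of \cite{BY10} consists of the admissible sequences for which, in addition, $r_n\to0$ in $D$ and the normalized zero counting measures converge. It is never empty \cite[Thm.~1]{BY09}.

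\subsection{Multipoint Pad\'e Approximation}

We approximate
\begin{equation}
\label{eq:mu}
f_\mu(z):=\int\frac{d\mu(t)}{z-t}, \qquad d\mu(t)=(1-t)^\alpha(1+t)^\beta e^{\theta(t)}dt, \quad t\in\Delta,
\end{equation}
where $\alpha,\beta>-1$, the powers are continuous on $\Delta^\circ$, and $\theta$ is complex-valued.

\begin{df}
\label{df:pade}
The $n$-th diagonal Pad\'e approximant associated with $v_n$ is $\Pi_n:=p_n/q_n$, where $p_n$ and $q_n\not\equiv0$ are polynomials of degree at most $n$ such that
\[
R_n:=(q_nf_\mu-p_n)/v_n
\]
is holomorphic in $D$ and is $O(z^{-n-1})$ at infinity.
\end{df}

Such pairs $(p_n,q_n)$ exist by linear algebra, and what follows applies to any of them. Write $d\mu=\dot\mu\,d\omega$ with $d\omega(t):=i\,dt/(\pi\sr^+(t))$, fix a branch of $\log\dot\mu$ continuous on $\Delta^\circ$, and let
\begin{equation}
\label{eq:S}
S(z):=\exp\left\{\frac{\sr(z)}2\int\frac{\log\dot\mu(t)}{z-t}\,d\omega(t)\right\}, \quad z\in D.
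\end{equation}
The \emph{geometric mean} and the \emph{Szeg\H{o} function} of $\dot\mu$ are $G_{\dot\mu}:=S(\infty)^2$ and $S_{\dot\mu}:=S/S(\infty)$.

\begin{thm}
\label{thm:pade}
Let $\{v_n\}$ be admissible, let $\alpha,\beta>-1$, and let $\theta$ be H\"older continuous on $\Delta$ with exponent $\varsigma\in(0,1/2]$. Then for every $a<\varsigma$,
\[
(f_\mu-\Pi_n)\sr=\left[2G_{\dot\mu}+O(n^{-a})\right]S_{\dot\mu}^2\,r_n
\]
locally uniformly in $D$ as $n\to\infty$.
\end{thm}

The functions $r_n$ tend to zero geometrically in $D$ by Lemma~\ref{lem:rn} below.

Let us check that Theorem~\ref{thm:pade} contains the main result of \cite{BY10}, which is Theorem~2 there. In that theorem $\theta$ belongs to one of three classes, each with its own number $s$:
\[
\begin{array}{lll}
\mathrm W_p^{1-1/p}, & p\in(2,\infty), & s=1-2/p;\\
\mathrm C^{0,\sigma}, & \sigma\in(1/2,1], & s=2\sigma-1;\\
\mathrm C^{m,\sigma}, & m\geq1,\ \sigma\in(0,1], & s=m+\sigma.
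\end{array}
\]
It is assumed that $\upsilon:=\max\{|\alpha|,|\beta|\}<s$, and the conclusion is the same formula for $a<\frac12\min\{s-\upsilon,1\}$. In all three cases $\theta$ is H\"older continuous with exponent $\varsigma=\min\{s,1/2\}$; in the first case this follows from the Sobolev embedding $\mathrm W_p^{1-1/p}\subset\mathrm C^{0,1-2/p}$ \cite[Thm.~8.2]{DPV12}. Since $\frac12\min\{s-\upsilon,1\}\leq\varsigma$, the whole range of $a$ is covered, and the condition $\upsilon<s$ can be dropped.

\subsection{Strong Asymptotics for the Denominators}

Theorem~\ref{thm:pade} is a consequence of the following statement about $q_n$ and its function of the second kind $R_n$.

\begin{thm}
\label{thm:sa}
Under the assumptions of Theorem~\ref{thm:pade}, $\deg q_n=n$ for all large $n$, and the pairs $(p_n,q_n)$ can be multiplied by non-zero constants so that, for every $a<\varsigma$,
\[
q_n=\left[1+O(n^{-a})\right]E_n/S \quad\text{and}\quad R_n\sr=\left[2+O(n^{-a})\right]S/E_n
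\]
locally uniformly in $D$.
\end{thm}

Indeed, $f_\mu-\Pi_n=v_nR_n/q_n$, while $v_n/E_n^2=r_n$ and $S^2=G_{\dot\mu}S_{\dot\mu}^2$. Pointwise asymptotics on the arc itself, which are also found in \cite{BY10}, are not part of the main theorem and are not considered here.

From now on $n$ is large. The letter $C$ denotes positive constants that depend only on $\Delta$, $\mu$, and the sequence $\{v_n\}$, and may change from one occurrence to the next. We write
\[
X\lesssim Y \quad\text{if}\quad X\leq C(\log n)^C\,Y.
\]

\section{Parameterization and Functions $r_n$}
\label{sec:rn}

\subsection{The Coordinate $\zeta$}

Let $\T$ be the unit circle, $\A:=\{1/\rho\leq|\zeta|\leq\rho\}$, and $U:=\Xi(J(\A))$. We fix $\rho>1$ so close to $1$ that $\Xi$ is univalent near the filled ellipse $J(\A)$ and all the points $e_{n,j}$ lie in a fixed compact set $K\subset\overline\C\setminus U$. The map $z=\Xi(J(\zeta))$ takes $\{1<|\zeta|\leq\rho\}$ conformally onto $U\setminus\Delta$. For a function $g$ on $U\setminus\Delta$ we write
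\[
g[\zeta]:=g(\Xi(J(\zeta))).
\]
The traces $g^\pm(t)$ are the limits of $g[\cdot]$ at the two points $\zeta$ and $\bar\zeta=1/\zeta$ of $\T$ that lie over $t$. The Schwarz reflection $z^*:=\Xi\big(\overline{\Xi^{-1}(z)}\big)$ is an antiholomorphic involution of $U$. It fixes each point of $\Delta$ and corresponds to $\zeta\mapsto\bar\zeta$.

When $g[\cdot]$ continues holomorphically to $\A$, we put $\widetilde g[\zeta]:=g[1/\zeta]$. Then $\widetilde g^\pm=g^\mp$, so by Morera's theorem
\begin{equation}
\label{eq:even}
g+\widetilde g \ \text{ is holomorphic in } U \text{ and equals } g^++g^- \text{ on } \Delta .
\end{equation}
Again by Morera's theorem, the rule $\sr[1/\zeta]=-\sr[\zeta]$ continues $\sr$ to $\A$. Hence $\map$ and $E_n$ continue as well, and
\begin{equation}
\label{eq:tilde}
\widetilde\sr=-\sr, \qquad \widetilde\map=1/\map, \qquad \widetilde E_n=r_nE_n.
\end{equation}
The function $\map[\cdot]$ is univalent in $\A$. Indeed, if $\map[\zeta_1]=\map[\zeta_2]$, then applying $J$ shows that $\zeta_2=\zeta_1$ or $\zeta_2=1/\zeta_1$, and in the latter case $\map[\zeta_1]=\pm1$, whence $\zeta_1=\zeta_2=\pm1$. So $\Gamma:=\map[\T]$ is an analytic Jordan curve. Moreover, since $dz/\sr=d\map/\map$, the measure $|d\omega|$ is comparable to $|d\zeta|$ on each half of $\T$. We denote by $\|\cdot\|_2$ the norm of $L^2(|d\omega|)$.

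\subsection{Contours $L$ and $L'$}

Put $\delta:=1/\log n$. Let $L$ and $L'$ be the images in the $z$-plane of the circles $|\zeta|=e^\delta$ and $|\zeta|=e^{2\delta}$, oriented counterclockwise. These Jordan curves have bounded length, are invariant under reflection, and shrink to $\Delta$ as $n\to\infty$. From $2|J(\zeta)-J(\xi)|=|\zeta-\xi|\,|1-1/(\zeta\xi)|$ and the univalence of $\Xi$ we get
\begin{equation}
\label{eq:dist}
|z-t|^{-1}\leq C\delta^{-2}\lesssim1 \quad\text{if $z$ and $t$ lie on different curves among $\Delta$, $L$, $L'$.}
\end{equation}

\begin{lem}
\label{lem:rn}
There is $b>0$, independent of $n$, such that
\begin{itemize}
\item[(i)] $|r_n[\zeta]|\leq C|\zeta|^{-2bn}$ for $1\leq|\zeta|\leq\rho$;
\item[(ii)] $|r_n(z)|\leq C|r_n(z^*)|$ for $z\in L$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\psi$ map $D$ conformally onto the unit disk. Since $|r_n^\pm|\leq C$, the maximum principle gives
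\[
|r_n(z)|\leq C\prod_{j=1}^{2n}\left|\frac{\psi(z)-\psi(e_{n,j})}{1-\overline{\psi(e_{n,j})}\psi(z)}\right|, \quad z\in D.
\]
The sets $\partial U$ and $K$ are compact in $D$, so on $\partial U$ each factor is at most $\rho^{-b}$ for some fixed $b>0$. Thus the subharmonic function $\log|r_n[\zeta]|+2bn\log|\zeta|$ is at most $C$ on the circles $|\zeta|=1$ and $|\zeta|=\rho$, and therefore between them.

(ii) For $e\in K$ and $y=1/\map(e)$, the function $(1-y\map[\zeta])/(\map[\zeta]-y)$ has neither zeros nor poles in $\A$, because any such point would lie over $e$. By compactness, its logarithmic derivative is bounded uniformly in $(\zeta,e)\in\A\times K$. Hence
\[
Q_n(\zeta):=r_n[\zeta]\big/\,\overline{r_n[\bar\zeta]}
\]
is holomorphic and zero-free in $\A$, with $|Q_n'/Q_n|\leq Cn$. On $\T$ we have $Q_n=|r_n|^2\in[1/C,C]$ because $r_n^+r_n^-=1$. So $Q_n$ has a single-valued logarithm $\Lambda_n$ in $\A$ with $|\Lambda_n|\leq C$ on $\T$, and then $|\Lambda_n|\leq Cn$ in $\A$. By Hadamard's three-circles theorem,
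\[
|\Lambda_n(\zeta)|\leq Cn^{\delta/\log\rho}=Ce^{1/\log\rho}, \quad |\zeta|=e^\delta.
\]
Thus $|Q_n|\leq C$ on this circle, which is (ii).
\end{proof}

\section{Szeg\H{o} Functions}
\label{sec:szego}

\subsection{Boundary Behavior}

Suppose that $g$ is holomorphic in $D$, has continuous traces on $\Delta^\circ$, and is $O(|z\mp1|^{-\lambda})$ near $\pm1$ for some $\lambda<1$. Collapsing the contour in Cauchy's formula onto $\Delta$ gives
\begin{equation}
\label{eq:cauchy}
g(z)-g(\infty)=\frac12\int\frac{\sr^+(t)\,(g^+-g^-)(t)}{z-t}\,d\omega(t), \quad z\in D.
\end{equation}
Besides Plemelj's jump formula, we use the following classical fact; both are in \cite[Ch.~2]{Mus}.

\begin{thmPP}
Let a function on a smooth Jordan curve be H\"older continuous with exponent $\varsigma\in(0,1)$. Then its Cauchy integral, restricted to either side of the curve, is H\"older continuous with exponent $\varsigma$ up to the curve.
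\end{thmPP}

\begin{lem}
\label{lem:S}
It holds that $S^+S^-=\dot\mu$ on $\Delta^\circ$ and
\begin{equation}
\label{eq:factor}
S[\zeta]=(1-1/\zeta)^{\alpha+1/2}(1+1/\zeta)^{\beta+1/2}e^{\Theta(\zeta)},
\end{equation}
where $\Theta$ is H\"older continuous with exponent $\varsigma$ on $\{1\leq|\zeta|\leq\rho\}$.
\end{lem}

\begin{proof}
By \eqref{eq:S}, $(\log S)/\sr$ is the Cauchy integral of $(\log\dot\mu)/\sr^+$, so the first claim is the jump formula. Next, the functions $1\mp1/\map$ have no zeros in the simply connected domain $D$, and we may set
\[
\ell:=(\alpha+\tfrac12)\log(1-1/\map)+(\beta+\tfrac12)\log(1+1/\map), \qquad \ell(\infty)=0.
\]
Since $(1\mp1/\map^+)(1\mp1/\map^-)=2\mp2t$, we have $\log\dot\mu=\ell^++\ell^-+\theta_0$, where $\theta_0-\theta$ is constant. Apply \eqref{eq:cauchy} to $\ell/\sr$, and use the identities
\[
\frac{\sr(z)}{z-t}=1+\frac{\map^+(t)}{\map(z)-\map^+(t)}+\frac{\map^-(t)}{\map(z)-\map^-(t)}, \qquad \map^\pm d\omega=\pm\frac i\pi\,d\map^\pm .
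\]
With $\Gamma$ suitably oriented, this gives
\[
\log S(z)-\ell(z)=\frac{\sr(z)}2\int\frac{\theta_0(t)}{z-t}\,d\omega(t)
=\frac12\int\theta_0\,d\omega+\frac1{2\pi i}\int_\Gamma\frac{\theta_0(J(\tau))}{\tau-\map(z)}\,d\tau .
\]
The right-hand side is H\"older continuous in $\zeta$ with exponent $\varsigma$ by the Plemelj--Privalov theorem, because $\map[\cdot]$ is Lipschitz and $\map(D)$ lies on one side of $\Gamma$. Finally, the quotients $(1\mp1/\map[\zeta])/(1\mp1/\zeta)$ are holomorphic and zero-free in $\A$ by the univalence of $\map[\cdot]$. Their logarithms thus have bounded derivatives, and \eqref{eq:factor} follows.
\end{proof}

By \eqref{eq:factor}, the moduli $|S^+|$ and $|S^-|$ are comparable. Lemma~\ref{lem:S} and \eqref{eq:dist} therefore yield
\begin{equation}
\label{eq:sizes}
|S^\pm|^2\leq C|\dot\mu| \quad\text{on } \Delta^\circ, \qquad |S|+|1/S|+|\sr|+|1/\sr|\lesssim1 \quad\text{on } L\cup L'.
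\end{equation}

\subsection{An Approximate Reciprocal}

We approximate $1/S$ by dilating it and truncating its Laurent series.

\begin{lem}
\label{lem:B}
There is a function $B=B_n$ such that $B[\zeta]$ is a Laurent polynomial,
\[
\|(SB)^\pm-1\|_2\lesssim n^{-\varsigma}, \quad\text{and}\quad |SB-1|+|Sr_n\widetilde B|\lesssim n^{-\varsigma} \quad\text{on } L\cup L'.
\]
\end{lem}

\begin{proof}
Let $\eta:=(\log n)^2/n$ and $T(\zeta):=1/S[e^{2\eta}\zeta]=\sum_kT_k\zeta^k$. With $b$ as in Lemma~\ref{lem:rn}, set
\[
B[\zeta]:=\sum_{|k|\leq bn}T_k\zeta^k .
\]
By \eqref{eq:factor}, $|T|\leq n^C$ for $e^{-\eta}\leq|\zeta|\leq\rho e^{-2\eta}$. In the rest of the proof $1\leq|\zeta|\leq e^{2\delta}$. For such $\zeta$, Cauchy's inequalities give $|T_k\zeta^k|\leq n^Ce^{-\eta|k|}$, and hence
\[
|B[\zeta]-T(\zeta)|\leq n^Ce^{-b(\log n)^2}\leq1/n .
\]
They also give $|\widetilde B[\zeta]|\leq n^C|\zeta|^{bn}$, so Lemma~\ref{lem:rn}(i) implies
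\[
|r_n\widetilde B|\leq n^Ce^{-bn/\log n}\leq1/n \quad\text{on } L\cup L'.
\]
In view of \eqref{eq:sizes}, it remains to estimate $ST-1$ in place of $SB-1$.

Let $d$ be the distance from $\zeta$ to $\{\pm1\}$, and $\gamma:=\min\{0,\alpha+\frac12,\beta+\frac12\}>-\frac12$. We claim that
\[
|S[\zeta]T(\zeta)-1|=\left|\frac{S[\zeta]}{S[e^{2\eta}\zeta]}-1\right|\leq C
\begin{cases}
\eta^\varsigma+\eta/d, & d\geq\eta,\\
(d/\eta)^\gamma, & 0<d<\eta.
\end{cases}
\]
Indeed, along the segment from $\zeta$ to $e^{2\eta}\zeta$ the distance to $\{\pm1\}$ is at least $d$. So $\log(1\mp1/\zeta)$ changes by $O(\eta/d)$ and $\Theta$ changes by $O(\eta^\varsigma)$, which proves the first bound. If $d<\eta$, the distance from $e^{2\eta}\zeta$ to $\{\pm1\}$ is comparable to $\eta$, and the second bound is read off from \eqref{eq:factor}.

On $L\cup L'$ we have $d\geq\delta$, so $|ST-1|\lesssim n^{-\varsigma}$ there. On $\T$, integration gives
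\[
\int_\T|ST-1|^2|d\zeta|\leq C(\eta^{2\varsigma}+\eta)\lesssim n^{-2\varsigma},
\]
since $2\gamma>-1$ and $2\varsigma\leq1$.
\end{proof}

\section{An $L^2$ Estimate}
\label{sec:L2}

Let $(p_n,q_n)$ be as in Definition~\ref{df:pade}, and put
\begin{equation}
\label{eq:FH}
F:=\frac{q_nS}{E_n}, \qquad H:=\frac{\sr E_nR_n}{2S}, \qquad M:=\max_L\,(|F|+|H|).
\end{equation}
Both $F$ and $H$ are holomorphic in $D$, infinity included, and $M>0$ because $q_n\not\equiv0$. Theorem~\ref{thm:sa} asserts that $F$ and $H$ are close to one and the same constant.

If $g$ is holomorphic in $U$, then
\begin{equation}
\label{eq:basic}
(gR_n)(z)=\int\frac{(gq_n)(t)}{v_n(t)}\,\frac{d\mu(t)}{z-t}+\big(\text{a function holomorphic in } U\big).
\end{equation}
Indeed, $v_n$ has no zeros in $U$, and with $k:=gq_n/v_n$ the last term equals
\[
\int\frac{k(z)-k(t)}{z-t}\,d\mu(t)-\frac{(gp_n)(z)}{v_n(z)}.
\]

\begin{lem}
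\label{lem:L2}
It holds that $\|F^\pm\|_2\lesssim M$.
\end{lem}

\begin{proof}
The unimodular function $d\mu/|d\mu|$ extends continuously to the closed arc $\Delta$, because $\Xi'(x)$ and $(1\mp\Xi(x))/(1\mp x)$ are continuous and zero-free on $[-1,1]$. By the Weierstrass theorem, some polynomial $m$ in $\Xi^{-1}(z)$ differs from $2|d\mu|/d\mu$ by at most $1$ on $\Delta$. This function is holomorphic in $U$, does not depend on $n$, and satisfies $\mathrm{Re}(m\,d\mu)\geq|d\mu|$.

Choose a holomorphic branch of $\sqrt{v_n}$ in the simply connected set $U$, and let
\[
u:=q_n/\sqrt{v_n}, \qquad g(z):=m(z)\sqrt{v_n(z)}\;\overline{u(z^*)}.
\]
Then $g$ is holomorphic in $U$ and $gq_n/v_n=m|u|^2$ on $\Delta$. Integrating \eqref{eq:basic} over $L$, we find
\[
\int|u|^2|d\mu|\leq\left|\int m|u|^2d\mu\right|=\frac1{2\pi}\left|\oint_LgR_n\,dz\right|\leq C\max_{z\in L}\,|u(z^*)|\,\big|(\sqrt{v_n}R_n)(z)\big| .
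\]
By \eqref{eq:vn} and \eqref{eq:FH},
\begin{equation}
\label{eq:moduli}
|u|=|F/S|\,|r_n|^{-1/2} \quad\text{and}\quad |\sqrt{v_n}R_n|=2\,|SH/\sr|\,|r_n|^{1/2}.
\end{equation}
Hence \eqref{eq:sizes} and Lemma~\ref{lem:rn}(ii) give
\[
\int|u|^2|d\mu|\lesssim M^2\max_{z\in L}|r_n(z)/r_n(z^*)|^{1/2}\lesssim M^2 .
\]
To conclude, note that $|F^\pm|^2=|u|^2|S^\pm|^2|r_n^\pm|\leq C|u|^2|\dot\mu|$ on $\Delta^\circ$ by \eqref{eq:moduli} and \eqref{eq:sizes}.
\end{proof}

\section{Proof of Theorem \ref{thm:sa}}
\label{sec:proof}

In this section $X\approx Y$ means that $|X-Y|\lesssim n^{-\varsigma}M$, uniformly on the indicated set. For $g$ holomorphic in $U\setminus\Delta$, define
\[
(\op g)(z):=g(z)+\frac1{2\pi i}\oint_{L'}\frac{g(t)}{z-t}\,dt, \quad z\in L.
\]
By Cauchy's formula, $\op g=0$ if $g$ is holomorphic in $U$, and $\op g=g-g(\infty)$ if $g$ is holomorphic in $D$. By \eqref{eq:dist}, $\max_L|\op g|\lesssim\max_{L\cup L'}|g|$.

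Let $B$ be as in Lemma~\ref{lem:B}. Our two test functions are
\[
g_j:=\sr^jE_n\big(B+(-1)^jr_n\widetilde B\big), \qquad j=0,1.
\]
By \eqref{eq:tilde}, $g_j$ has the form \eqref{eq:even} with $g=\sr^jE_nB$, so it is holomorphic in $U$. Applying $\op$ to \eqref{eq:basic}, we obtain
\begin{equation}
\label{eq:main}
\op(g_jR_n)(z)=\int\frac{(g_jq_n\dot\mu)(t)}{v_n(t)}\,\frac{d\omega(t)}{z-t}, \quad z\in L.
\end{equation}

Consider first the left-hand side. The maximum principle gives $|H|\leq M$ on $L\cup L'$. So, by Lemma~\ref{lem:B} and \eqref{eq:sizes},
\[
g_jR_n=2\sr^{j-1}H\big(SB+(-1)^jSr_n\widetilde B\big)\approx2\sr^{j-1}H \quad\text{on } L\cup L',
\]
and consequently
\begin{equation}
\label{eq:left}
\op(g_jR_n)\approx2\,\op(\sr^{j-1}H) \quad\text{on } L.
\end{equation}

Consider now the right-hand side. Since $\dot\mu=S^+S^-$ and $v_n=E_n^+E_n^-$, we have $E_n^\pm q_n\dot\mu/v_n=S^\pm F^\mp$. Therefore, by \eqref{eq:even},
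\[
g_jq_n\dot\mu/v_n=(\sr^+)^j\left[(SB)^+F^-+(-1)^j(SB)^-F^+\right] \quad\text{on } \Delta^\circ.
\]
By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:B} and~\ref{lem:L2},
\[
\int\big|(SB)^\pm-1\big|\,|F^\mp|\,|d\omega|\lesssim n^{-\varsigma}M.
\]
In view of \eqref{eq:dist}, we may thus replace $(SB)^\pm$ by $1$ in \eqref{eq:main}. For $z\in L$ this yields
\begin{equation}
\label{eq:right}
\op(g_jR_n)(z)\approx\int\frac{(\sr^+)^j\left[F^-+(-1)^jF^+\right]}{z-t}\,d\omega(t)=2(-1)^j\,\op(\sr^{j-1}F)(z).
\end{equation}
The equality here is \eqref{eq:cauchy} for the function $\sr^{j-1}F$, which is $O(|z\mp1|^{-3/4})$ near $\pm1$ by \eqref{eq:factor}.

Comparing \eqref{eq:left} with \eqref{eq:right} for $j=0$ and $j=1$, we get
\[
(H-F)/\sr\approx0 \quad\text{and}\quad H+F\approx2\kappa \quad\text{on } L, \qquad \kappa:=\tfrac12(H+F)(\infty).
\]
Hence $F\approx\kappa$ and $H\approx\kappa$ on $L$. In particular, $M\leq2|\kappa|+o(1)M$. As $M>0$, it follows for large $n$ that $\kappa\neq0$ and $M\leq3|\kappa|$. After dividing $(p_n,q_n)$ by $\kappa$, we have
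\[
|F-1|+|H-1|\lesssim n^{-\varsigma}
\]
on $L$ and, by the maximum principle, everywhere outside $L$. Any compact subset of $D$ lies outside $L$ for large $n$, and $F(\infty)\neq0$ means that $\deg q_n=n$. This proves Theorem~\ref{thm:sa}, and with it Theorem~\ref{thm:pade}. \qed

\end{document}
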